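# A short proof of the Galati–Knutsen theorem on deformations of tacnodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galati and Knutsen proved that an $m$-tacnode on the double curve of a degenerate surface deforms to any collection of singularities $A_{k_1},\dots,A_{k_r}$ with $\sum k_i=m-1$. We give a short proof, using one change of scale and the implicit function theorem. We also reprove their existence theorem for curves on general K3 surfaces, and remove its two exceptional cases.

## 1. Statements and earlier work

We work over $\mathbb C$. An $A_k$-singularity is a curve germ $v^2+u^{k+1}=0$. The *Tjurina algebra* of a germ $f=0$ is $\mathbb C\{u,v\}/(f,f_u,f_v)$. For $A_k$ it has basis $1,u,\dots,u^{k-1}$.

Let $C\in|L|$ be a curve with singularities $A_{k_1},\dots,A_{k_r}$ on a smooth projective surface $S$. We call $C$ *regular* if $H^0(S,L)$ maps onto the direct sum of its Tjurina algebras. When $h^1(\mathcal O_S)=0$, as in [GK], the kernel of this map modulo the equation of $C$ is the tangent space to the equisingular locus $ES(C)$. So regularity means that $\dim T_{[C]}ES(C)=\dim|L|-\sum k_i$.

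Throughout, $\mathcal X$ is a flat projective family of surfaces over $\mathbb A^1$ or a disc, with parameter $t$. The total space and the general fibre $\mathcal X_t$ are smooth. The fibre $\mathcal X_0=A\cup B$ has two components, meeting transversally along a smooth curve $E$. Near each point of $E$ there are thus coordinates $(x,y,z)$ on $\mathcal X$ with $t=xy$. Let $L$ be a line bundle on $\mathcal X$, and put $L_t=L|_{\mathcal X_t}$.

The main result of [GK] is the following.

**Theorem A** ([GK, Theorem 3.3]). *Let $C=C_A\cup C_B\in|L_0|$, where $C_A\subset A$ and $C_B\subset B$ are smooth curves meeting $E$ with multiplicity $m\ge2$ at $p$ and transversally elsewhere. Assume that*

1. *$h^0(L_0)=h^0(L_t)$ for general $t$;*
2. *the subscheme $(m-1)p$ of $E$ imposes $m-1$ independent conditions on $|L_0|$.*

*Let $k_1,\dots,k_r$ be positive integers with sum $m-1$. Then for general $t$ there is a regular curve in $|L_t|$ whose singularities are exactly $A_{k_1},\dots,A_{k_r}$. It is irreducible if $C$ is connected. Near it, the curves with these singularities are regular and form a smooth subvariety of codimension $m-1$ in $|L_t|$.*

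Connectedness of $C$ is implicit in [GK]. The assumptions on $h^1(\mathcal O)$ made there will not be used. The principal application is to K3 surfaces.

**Theorem B.** *Let $(S,H)$ be a general primitively polarized K3 surface of genus $g\ge3$. Let $n\ge1$, and let $k_1,\dots,k_r$ be positive integers with*
$$\sum k_i\le N:=g+2(n-1)\left\lfloor\frac{g-1}{2}\right\rfloor .$$
*Then $|nH|$ contains an irreducible regular curve whose singularities are exactly $A_{k_1},\dots,A_{k_r}$ and $\dim|nH|-\sum k_i$ further nodes. These singularities can be smoothed independently, and every subcollection is realized by an irreducible regular curve.*

This is [GK, Theorem 1.1], except that for $(n,g)=(2,3),(2,4)$ the bound there is $N-1$ and the details are left to the reader.

**Earlier work.** The nodal case of Theorem A rests on Caporaso and Harris's study of the versal deformation of a tacnode [CH]. Chen applied it to K3 surfaces [Ch], and [B+] is a recent account. Shustin [Sh] treated the nodal case by patchworking: he replaces the tacnode by a "deformation pattern" with Newton triangle $(0,0),(0,2),(m,1)$. Shustin and Tyomkin [ST] extended patchworking to other singularities, given suitable patterns and transversality conditions.

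The only proof of Theorem A in full that I know is the original one. It computes the kernel and image of the differential of a map from the relative Hilbert scheme to the $(2m-1)$-dimensional versal space. It then classifies the intersections of the equisingular strata with that image, using polynomials with two critical values and an induction on permutations. Finally it passes from the image of the differential to the image of the map.

**What is new.** The contribution is a shorter proof. I take the change of scale from Shustin, and the use of polynomials $P$ with two critical values from [CH, GK]. The simplifying observation is this:

> If all critical values of $P$ are $\pm2$, the Tjurina algebras of the curve $X+X^{-1}=P(Z)$ add up to $\mathbb C[Z]/(P')$.

For $\deg P=m$ this space has basis $1,Z,\dots,Z^{m-2}$, which is exactly what hypothesis 2 supplies. One application of the implicit function theorem therefore gives both existence and regularity. No Hilbert scheme, analysis of strata or patchworking theorem is needed. Only one polynomial $P$ is required, and it is constructed without induction.

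Sections 2 and 3 contain the whole proof of Theorem A and use only textbook results. Sections 4 and 5 prove Theorem B. There I use the limit curve of [GK], itself a variant of Chen's, but a single argument on a tree replaces the Bézout computations and the separate deformation arguments for the two parities of $g$.

## 2. Two lemmas

The first lemma is a classical fact about Shabat polynomials (see [LZ, Chapter 2]). Here is a direct proof.

**Lemma 1.** *Let $k_1,\dots,k_r$ be positive integers with sum $m-1$. There are a polynomial $P=Z^m+\sum_{j=0}^{m-2}a_j^0Z^j$ and distinct points $z_1,\dots,z_r$ such that*
$$P'=m\prod(Z-z_i)^{k_i},\qquad P(z_i)\in\{2,-2\}.$$

*Proof.* Cover $\{1,\dots,m\}$ by consecutive intervals $I_1,\dots,I_r$ with $|I_i|=k_i+1$, each beginning at the last element of the previous one. Let $\tau_i$ be a cycle with support $I_i$, and put
$$\tau_+=\tau_1\tau_3\cdots,\qquad \tau_-=\tau_2\tau_4\cdots .$$
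Each is a product of disjoint cycles, and together they act transitively. By Riemann's existence theorem there are a connected compact Riemann surface and a map $P$ of degree $m$ from it to $\mathbb P^1$, unramified outside $2,-2,\infty$, with monodromy $\tau_\pm$ at $\pm2$.

Let $h$ be the genus and $c$ the number of poles. The Riemann–Hurwitz formula gives
$$2h-2=-2m+(m-1)+(m-c),$$
that is, $2h+c=1$. Hence $h=0$ and $c=1$, so $P$ is a polynomial. An affine change of $Z$ makes it monic with no term in $Z^{m-1}$. ∎

The second lemma is the standard persistence of $A_k$-singularities. Both $a$ and $\varepsilon$ may be vectors.

**Lemma 2.** *For $i=1,\dots,r$, let $\Phi_i(w;a,\varepsilon)$ be holomorphic near $(w_i;a^0,0)$, where $w\in\mathbb C^2$. Suppose that the curve $\Phi_i(\,\cdot\,;a^0,0)=0$ has an $A_{k_i}$-singularity at $w_i$, and that*

$(*)$ *the tuples $(\partial\Phi_i/\partial a_j)_i$ span the direct sum of the $r$ Tjurina algebras.*

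*Then there is a holomorphic $a(\varepsilon)$ with $a(0)=a^0$ such that, on a fixed neighbourhood of $w_i$, the curve $\Phi_i(\,\cdot\,;a(\varepsilon),\varepsilon)=0$ is $v^2+u^{k_i+1}=0$ in coordinates depending holomorphically on $\varepsilon$. Condition $(*)$ still holds at $(a(\varepsilon),\varepsilon)$.*

*Proof.* The Morse lemma with parameters gives $\Phi_i=v^2+f_i(u;a,\varepsilon)$. Apply Weierstrass preparation to $f_i$, rescale $v$ and translate $u$. This gives
$$\Phi_i=U_i\cdot\Big(v^2+u^{k_i+1}+\sum_{l<k_i}c_{il}(a,\varepsilon)u^l\Big),\qquad U_i\text{ a unit}.\tag{1}$$
Where $c=(c_{il})$ vanishes, the class of $\partial\Phi_i/\partial a_j$ in the Tjurina algebra is $U_i\sum_l(\partial c_{il}/\partial a_j)u^l$. Indeed, the terms that come from differentiating the unit or the coordinates lie in the ideal $(v,u^{k_i})$. So $(*)$ says that $\partial c/\partial a$ is surjective. This condition is open, and the implicit function theorem solves $c(a(\varepsilon),\varepsilon)=0$. ∎

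**Remark 3.** Apply (1) to the linear system of a regular curve. Then $c$ is a submersion near that curve. A root of multiplicity $j\geq 2$ of the polynomial in $u$ gives an $A_{j-1}$, so the sum of the indices of the singularities drops unless $c=0$. The nearby curves with the same singularities therefore form the manifold $c=0$, of codimension $\sum k_i$, and they are regular.

Taking $c_{i0}\ne0$ for some indices $i$, and all other $c_{il}=0$, smooths exactly those points and preserves regularity.

Finally, being irreducible, or regular with given singularities, is a constructible condition in algebraic families. To prove existence on the general member of an irreducible family of surfaces, it therefore suffices to do so over a nonempty Euclidean open subset of the base.

## 3. Proof of Theorem A

**Step 1: the model curve.** Take $P$ from Lemma 1 and consider
$$\Gamma:\quad X+X^{-1}-P(Z)=0\qquad\text{in }\mathbb C^*\times\mathbb C .$$
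Its singular points are given by $X=\pm1$, $P(Z)=2X$, $P'(Z)=0$. They are the $r$ points $w_i=(P(z_i)/2,\,z_i)$.

The critical points of $X+X^{-1}$ are nondegenerate. So $w_i$ has type $A_{k_i}$, with Tjurina algebra $\mathbb C[Z]/(Z-z_i)^{k_i}$. The direct sum of these algebras is
$$\mathbb C[Z]/(P'),\quad\text{with basis }1,Z,\dots,Z^{m-2}.\tag{2}$$
Also, $\Gamma$ is irreducible, since a factorization of $X^2-PX+1$ over $\mathbb C[Z]$ would force $P$ to be constant.

**Step 2: the change of scale.** By hypothesis 1 and Grauert's theorem, sections of $L_0$ extend to $\mathcal X$ over a small disc. Let $s$ extend the equation of $C$. In coordinates centred at $p$ with $t=xy$, and in a local trivialization of $L$, write
$$s=\alpha x+\beta y-\gamma z^m .$$
Here $\gamma(p)\neq0$ by the definition of $m$, and $\alpha(p)\beta(p)\ne0$ because $C_A$ and $C_B$ are smooth. Replace $(x,y)$ by $(\lambda x,y/\lambda)$ and rescale $z$ and the trivialization, so that $\alpha(p)=\beta(p)=\gamma(p)=1$.

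By hypothesis 2 there are sections $\sigma_0,\dots,\sigma_{m-2}$ with $\sigma_j|_E=\gamma_j(z)z^j$ and $\gamma_j(0)=1$. Put
$$s_{a,\varepsilon}=s-\sum_{j=0}^{m-2}\varepsilon^{m-j}a_j\sigma_j .$$
On the fibre $t=\varepsilon^{2m}$, substitute
$$x=\varepsilon^mX,\qquad y=\varepsilon^mX^{-1},\qquad z=\varepsilon Z .$$
Absorbing into $\alpha$ and $\beta$ the terms divisible by $x$ or $y$, we get
$$\Phi:=\varepsilon^{-m}s_{a,\varepsilon}=\alpha X+\beta X^{-1}-\gamma Z^m-\sum_{j=0}^{m-2}\gamma_ja_jZ^j .\tag{3}$$
The coefficients $\alpha,\beta,\gamma,\gamma_j$ are holomorphic in $(x,y,z,a,\varepsilon)$ and equal $1$ at $x=y=z=\varepsilon=0$. Hence $\Phi$ is holomorphic across $\varepsilon=0$, where it equals $X+X^{-1}-Z^m-\sum a_jZ^j$.

At $(a^0,0)$ the curve $\Phi=0$ is $\Gamma$, and $\partial\Phi/\partial a_j=-Z^j$. By (2), Lemma 2 applies. For small $\varepsilon\ne0$, the curve
$$C_\varepsilon=\{s_{a(\varepsilon),\varepsilon}=0\}\subset\mathcal X_{\varepsilon^{2m}}$$
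therefore has singular points of types $A_{k_1},\dots,A_{k_r}$. The sum of their Tjurina algebras is spanned by the $\partial\Phi/\partial a_j=-\varepsilon^{-j}\sigma_j$, which are global sections.

**Step 3: there are no other singular points.** Otherwise, take a sequence of further singular points with $\varepsilon\to0$, converging to a point of $C$. The limit is not in $C\setminus E$, where $C$ is smooth. It is not a transversal point of $C\cap E$, since there $\partial_zs\ne0$ and $\partial_z$ is tangent to the fibres. So the limit is $p$.

The vector field $x\partial_x-y\partial_y$ is also tangent to the fibres, so it kills $s_{a,\varepsilon}$ at a singular point. Along our sequence this gives
$$X^2=\frac xy=\frac{\partial_ys_{a,\varepsilon}}{\partial_xs_{a,\varepsilon}}\longrightarrow1 .$$
Since $\alpha,\beta,\gamma,\gamma_j\to1$, the equation $\Phi=0$ shows that $Z$ is bounded. A subsequence of the points $(X,Z)$ thus converges to a singular point $w_i$ of $\Gamma$. But by Lemma 2 there is only one singular point near $w_i$, a contradiction. Hence $C_\varepsilon$ is reduced and regular, with exactly the required singularities.

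**Step 4: irreducibility.** If $C$ is connected, then so is $C_\varepsilon$, by semicontinuity of $h^0(\mathcal O)$. It then suffices to show that, at each singular point with two branches, both branches lie on the same component.

Since $\Gamma$ is irreducible, its two branches at such a point $w_i$ are joined by a path in its smooth locus. The family of curves $\Phi=0$ is smooth over the $\varepsilon$-disc along this path, and it is trivial near $w_i$ by Lemma 2. So the path deforms to a path in the smooth locus of $C_\varepsilon$ joining the two branches.

Remark 3 gives the remaining assertions of Theorem A. ∎

## 4. Several singular points at once

For Theorem B we need the same argument at several points. Let $A$ and $B$ be smooth. Let $C=C_A\cup C_B\in|L_0|$ meet $E$ in finitely many points, at which $C_A$ and $C_B$ are smooth, and let $C\setminus E$ be nodal. Write $m_p$ for the intersection multiplicity of $C_A$ and $E$ at $p$. Fix a set $Q$ of nodes of $C\setminus E$. Let $W$ be the union of $Q$ and the subscheme $\sum(m_p-1)p$ of $E$.

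**Proposition 4.** *Assume hypothesis 1, and that $H^0(L_0)\to H^0(L|_W)$ is onto. Choose a partition of each $m_p-1$. Then $C$ deforms in a holomorphic family $C_\varepsilon\in|L_t|$, with $t$ a power of $\varepsilon$, such that for small $\varepsilon\ne0$:*

- *the nodes in $Q$ persist, and the singularities near each $p$ are the $A_k$ given by its partition;*
- *$H^0(L_t)$ maps onto the sum of the Tjurina algebras of all these points;*
- *any other singular point is a node near a node of $C\setminus E$ that is not in $Q$.*

*Proof.* Extend the equation $s$ of $C$ to $\mathcal X$, and normalize coordinates as in Step 2 at each $p$ with $m_p\ge2$. Choose a space $V$ of sections of $L$ mapping isomorphically to $H^0(L|_W)$.

For $\sigma\in s+V$ near $s$, let $\zeta_p(\sigma)$ be the unique small zero of the $(m_p-1)$-st derivative of $\sigma|_E$. Taylor expansion at $\zeta_p$ gives
$$\sigma=\alpha x+\beta y-\gamma\,(z-\zeta_p)^{m_p}-\sum_{j\le m_p-2}b_{pj}(\sigma)(z-\zeta_p)^j ,$$
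with $\alpha=\beta=\gamma=1$ at $p$ when $\sigma=s$. For $q\in Q$ put $b_q(\sigma)=\sigma(q)$. Since $s|_E$ vanishes to order $m_p$, the motion of $\zeta_p$ does not contribute to $db_{pj}$ at $s$. So, up to signs, the differential of $b=(b_{pj},b_q)$ at $s$ is restriction to $W$. Thus $b$ is a coordinate system on $s+V$ centred at $s$.

Let $\nu$ be a common multiple of the $m_p$, and put $t=\varepsilon^{2\nu}$ and $\varepsilon_p=\varepsilon^{\nu/m_p}$. Define $s_{a,\varepsilon}$ by
$$b_{pj}=\varepsilon_p^{\,m_p-j}a_{pj},\qquad b_q=a_q .$$
At $p$, rescale as in Step 2, with $\varepsilon_p$ and $z-\zeta_p$ in place of $\varepsilon$ and $z$. This gives a function $\Phi_p$ of the form (3). At $q\in Q$, let $\Phi_q$ be $s_{a,\varepsilon}|_{\mathcal X_t}$ in local fibre coordinates. Take the $a^0_{pj}$ from Lemma 1, and $a_q^0=0$.

At $(a^0,0)$, the derivative in $a_{pj}$ is $-Z^j$ for $\Phi_p$ and zero for all the other functions. The derivative in $a_q$ takes the value $1$ at $q$ and $0$ at the other points of $Q$. This system is triangular, so (2) gives $(*)$ and Lemma 2 applies.

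For $\varepsilon\neq0$, the derivative $\partial_a\Phi_p$ differs from $\varepsilon_p^{-m_p}\partial_as_{a,\varepsilon}$ by a multiple of $\partial_Z\Phi_p$. Hence the global sections $\partial_as_{a,\varepsilon}$ span the sum of the Tjurina algebras. Step 3 applies unchanged at each $p$. ∎

## 5. Proof of Theorem B

We have $N\le n^2(g-1)+1=\dim|nH|$. By appending ones to the $k_i$, we may assume $\sum k_i=N$. Put
$$\ell=\lfloor (g-1)/2\rfloor,\qquad e=g+1-2\ell\in\{2,3\},\qquad m=e+2n\ell=N+1 .$$

### 5.1. Two scrolls

Take an elliptic curve $E$ and classes $\varphi_1,\varphi_2\in\operatorname{Pic}^2E$, and put $\eta=\ell(\varphi_2-\varphi_1)$. If $n\le2$, choose $\varphi_1=\varphi_2$. If $n\ge3$, choose them so that $\eta$ has order exactly $n-1$. Choose $p\in E$ with neither $2p-\varphi_i$ torsion, and set $\psi_i=mp-n\ell\varphi_i$. Then $\deg\psi_i=e$ and $\psi_1-\psi_2=\eta$.

- If $e=2$, then $\psi_i\ne\varphi_i$, and these two pencils embed $E$ in $R_i=\mathbb P^1\times\mathbb P^1$. Let $F_i$ and $G_i$ be the rulings given by $\varphi_i$ and $\psi_i$.
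- If $e=3$, embed $E$ in $\mathbb P^2$ by $\psi_i$, and let $R_i$ be the blow-up at the point $\psi_i-\varphi_i$ of $E$. Let $F_i$ be the ruling and $G_i$ the class of a line.

In both cases $E$ is anticanonical in $R_i$, and
$$F_i|_E=\varphi_i,\qquad G_i|_E=\psi_i,\qquad F_i\cdot G_i=1,\qquad G_i^2=e-2 .$$
The class $G_i+jF_i-E$ has degree $-1$ on the fibres $F_i$, so it has no cohomology. Therefore
$$H^0(R_i,G_i+jF_i)\cong H^0(E,\psi_i+j\varphi_i).\tag{4}$$
The very ample classes $H_i=G_i+\ell F_i$ have square $g-1$ and agree on $E$. They define a line bundle $H$ on $Y=R_1\cup_ER_2$.

### 5.2. The limit curve

By (4) there is a curve $M_i\in|G_i+n\ell F_i|$ cutting out $mp$ on $E$. It contains no fibre, because $2p\not\sim\varphi_i$. So it is a section of the ruling, and hence a smooth rational curve.

For $n\geq2$, choose $\theta\in\operatorname{Pic}^0E$ with $(e-1)\theta=\eta$, and a general point $\rho\in E$. Define points of $E$ by
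$$r_j=\rho+j\theta,\qquad q_j=\psi_1-(e-1)r_j .$$
Then $q_{j+1}=q_j-\eta$ and $q_n=q_1$, and the points $p,q_j,r_j$ for $1\le j\le n-1$ are distinct. By (4) there are curves $T_{ij}\in|G_i|$ with
$$T_{1j}|_E=q_j+(e-1)r_j,\qquad T_{2j}|_E=(e-1)r_j+q_{j+1}.$$
The curves $C_i=M_i+\sum_{j=1}^{n-1}T_{ij}\in|nH_i|$ cut out the same divisor on $E$. So they form a curve in $|nH|$ on $Y$. For $n=1$ this is just $M_1\cup M_2$.

Each $C_i$ is nodal, with smooth rational components. For $e=2$ this is clear: the $T_{ij}$ are distinct members of a ruling, each of them general.

For $e=3$, work in $\mathbb P^2$, where $T_{ij}$ is the tangent line to $E$ at $r_j$. A general tangent line misses the blown-up point and, by biduality, is transverse to the image $\overline M_i$ of $M_i$. It remains to show that $T_{ij}\cap T_{ij'}$ lies on no third component. This condition is open in $\rho$, so one value of $\rho$ suffices.

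For nine values of $\rho$, the point $r_{j'}$ is the residual intersection of $T_{ij}$ with $E$, and the two lines meet there. For every $\rho$ the $n-1$ points of tangency are distinct, and so are the $n-1$ residual points. So no third line passes through $r_{j'}$. Since $\overline M_i$ meets $E$ in at most two points, one of the nine values also has $r_{j'}\notin\overline M_i$.

### 5.3. Smoothing the surface

The bundle $T^1_Y=N_{E/R_1}\otimes N_{E/R_2}$ has degree $16$. Choose a reduced divisor $\xi\in|T^1_Y|$ that contains $q_1$ if $n\ge2$, and contains no other point of the curve.

We claim that $(Y,H)$ is the special fibre of a family $\mathcal Y$ of primitively polarized K3 surfaces over a disc, with local equation $xy=t$ along $E\setminus\xi$ and $xy=tz$ at the points of $\xi$. These equations make the nearby fibres smooth.

*The case $n\le2$.* Here $R_1=R_2=R$. Let $f$ be the equation of $E$. Since $H^1(-K_R)=0$, some $b\in H^0(-2K_R)$ cuts out $\xi$ on $E$. Take the family
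$$x(f-x)=tb$$
in the total space of $-K_R$. Setting $y=f-x$ gives the required local forms. The nearby fibres are double covers of $R$ branched in $|-2K_R|$, hence K3 surfaces, and $H$ is the pull-back of $H_1$.

To see that $H$ is primitive, suppose $H=dH'$. The Picard group is torsion-free, so the covering involution preserves $H'$ and lifts to it. The lift acts by a constant sign along the connected ramification curve, and we may take this sign to be $+1$. Then $H'$ descends to $R$, so $d$ divides $H_1\cdot F_1=1$.

*The case $n\ge3$.* We use, as [GK] does, the following theorem of Ciliberto, Lopez and Miranda [CLM, Lemma 1, Corollary 1, Theorems 1 and 2].

> Let $R_1,R_2\subset\mathbb P^g$, $g\geq 3$, be smooth scrolls swept out by the secants of two distinct $g^1_2$'s on an elliptic normal curve $E$. They meet exactly along $E$, transversally. Their union $Y$ is a smooth point of the Hilbert scheme, on a component whose very general member is a K3 surface with Picard group generated by the hyperplane class. The map $H^0(N_Y)\to H^0(T^1_Y)$ is onto.

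By (4), $H$ embeds our $R_i$ as such scrolls. Take a disc in the Hilbert scheme whose tangent vector maps to an equation of $\xi$. By the Morse lemma with parameters, the family is locally $xy=t\,b(z,t)$, where $b(z,0)$ is that equation. This proves the claim.

Now let $\mathcal X$ be the blow-up of $\mathcal Y$ along $R_2$. This is the usual small resolution of the points $xy=tz$. Its special fibre is $R_1\cup\widetilde R_2$, where $\widetilde R_2$ is the blow-up of $R_2$ at $\xi$, and $E$ is anticanonical in both components. Let $L$ and $C$ be the pull-backs of $nH$ and of our curve. For $n\ge2$, $C$ contains the exceptional curve $T_0$ over $q_1$. It meets $E$ transversally at $q_1$, and it meets $T_{2,n-1}$ in a node off $E$.

### 5.4. The hypotheses of Proposition 4

For $n\ge2$, pick a node $q^*\in M_1\cap T_{11}$, and let $Q$ consist of all other nodes of $C\setminus E$. For $n=1$, let $Q=\emptyset$.

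Form a graph whose vertices are the components of $C$, and whose edges are $q^*$ and the points of $C\cap E$. It consists of the two chains
$$M_1-M_2\qquad\text{and}\qquad T_0-T_{11}-T_{21}-T_{12}-\cdots-T_{2,n-1},$$
joined by $q^*$. For $n=1$ only the first chain is present. In either case the graph is a tree.

Each component $\Lambda$ is smooth and rational, so $\Lambda^2=\Lambda\cdot E-2$ by adjunction. Adding the nodes of $C\setminus E$ that lie on $\Lambda$ gives
$$\deg L|_\Lambda=\deg(W\cap\Lambda)+\operatorname{val}(\Lambda)-2,\tag{5}$$
where $\operatorname{val}$ is the valence in the tree.

Let $\sigma\in H^0(L_0)$ vanish on $W$, and suppose that $\sigma|_C\neq0$. Among the components on which $\sigma\not\equiv0$, some $\Lambda$ is adjacent in the tree to at most one other. Each of its remaining edges gives $\sigma|_\Lambda$ one more zero, counted with multiplicity, beyond $W\cap\Lambda$. That makes at least $\operatorname{val}(\Lambda)-1$ extra zeros, contradicting (5). Hence the kernel of $H^0(L_0)\to H^0(L|_W)$ is spanned by the equation of $C$.

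The $\delta$-invariants of $C$ add up to $\deg W+\#\text{edges}$. So
$$p_a(C)=\deg W+\#\text{edges}-\#\text{vertices}+1=\deg W .$$
Computing $\chi(\mathcal O_C)=\chi(\mathcal O_{\mathcal X_0})-\chi(L_0^{-1})$ on a smooth fibre gives $p_a(C)=n^2(g-1)+1=h^0(L_t)-1$. With semicontinuity, we obtain
$$h^0(L_0)\le\deg W+1=h^0(L_t)\le h^0(L_0).$$
Equality holds throughout, and this proves both hypotheses of Proposition 4.

Apply the proposition with the partition $(k_i)$ at $p$. At the other points of $C\cap E$ the multiplicity is at most $2$, so only nodes arise. We obtain curves $C_\varepsilon$ on smooth K3 surfaces with singularities $A_{k_1},\dots,A_{k_r}$ and $\deg W-N=\dim|nH|-N$ nodes. Global sections span the sum of the Tjurina algebras of these points. The only other possible singularity is a node near $q^*$.

### 5.5. Passing to the general K3 surface

Fix a small $\varepsilon\ne0$, and consider the local universal deformation of the polarized K3 surface containing $C_\varepsilon$. Sections of $nH$ extend, because $H^1(nH)=0$. By Lemma 2, $C_\varepsilon$ deforms over the whole base, keeping the listed singularities and the spanning property.

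For $n\ge2$ we must get rid of the node near $q^*$. In each of our two successive deformations, it persists exactly where one holomorphic function vanishes. Suppose it persists identically in both.

Then all the nodes joining $M=M_1\cup M_2$ to the rest of $C$ persist. Separating their branches disconnects the family of curves. So $M$ deforms flatly to a curve $M'$ on a very general K3 surface, which has Picard number one. Now
$$H^2=2H_1^2,\qquad H\cdot M'=2H_1\cdot M_1,\qquad M'^2=2p_a(M)-2=2m-4=2M_1^2 .$$
The Gram determinant of $H$ and $M'$ is therefore $-4(n-1)^2\ell^2\ne0$, a contradiction.

So over a nonempty open set of the moduli space we have a regular curve $D\subset S$ with exactly the required singularities.

Such a curve is irreducible. Suppose $D=D'+D''$, and let $\Sigma$ be the scheme $D'\cap D''$. Then $\mathcal O_\Sigma$ is a quotient of the sum of the Tjurina algebras. Regularity and $H^1(nH)=0$ give $H^1(I_\Sigma(D))=0$. But the Koszul sequence
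$$0\to\mathcal O_S\to\mathcal O_S(D')\oplus\mathcal O_S(D'')\to I_\Sigma(D)\to0$$
shows that $H^1(I_\Sigma(D))$ maps onto $H^2(\mathcal O_S)=\mathbb C$, a contradiction.

The moduli space of primitively polarized K3 surfaces of genus $g$ is irreducible. Remark 3 now gives the result for general $(S,H)$, together with the independent smoothing. The partially smoothed curves are small deformations of a reduced irreducible curve, so they are irreducible too. ∎
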